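\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{questions}[thm]{Questions}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\Bl}{\mathfrak{B}}

\begin{document}

\title[Universal simple structures are rainbow Ramsey]
{A Short Proof that Universal Simple Structures are Rainbow Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Colour the copies of a finite graph $\mathrm{C}$ in the Rado graph so
that no colour occurs more than $k$ times. Dobrinen, Laflamme and Sauer
showed that in some copy of the Rado graph all copies of $\mathrm{C}$
then have different colours. Their theorem covers all random simple
binary structures and the wider class of $k$-delta colourings, and its
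proof rests on Milliken's tree theorem and on Sauer's strong
diagonalization.

We give a short proof of the full theorem which uses no partition theorem
for trees or for words. It needs only the finite Ramsey theorem and the
existence of idempotents in compact semigroups of ultrafilters.
\end{abstract}

\maketitle

\section{Introduction}

A rainbow Ramsey theorem starts with a colouring in which no colour is
repeated too often, and finds a large set on which no colour is repeated
at all. For finite sets of natural numbers of a fixed size, Galvin
observed that such a theorem follows from Ramsey's theorem; see
\cite{CM}. The Rado graph does not satisfy the direct analogue of Ramsey's
theorem. Nevertheless Dobrinen, Laflamme and Sauer \cite{DLS} proved a
rainbow Ramsey theorem for it, and for related structures such as the
random tournament. The purpose of this note is to give a simpler proof of
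their theorem.

We use the terminology of \cite{DLS}. A {\em copy} of a relational
structure $\mathrm{C}$ in $\mathrm{R}$ is an induced substructure
isomorphic to $\mathrm{C}$, and $\binom{\mathrm{R}}{\mathrm{C}}$ is the
set of these copies. A family of copies is a {\em $\delta$-system} if each
member has exactly one element outside the intersection of the family.
Let $k\geq 1$. A colouring $\gamma:\binom{\mathrm{R}}{\mathrm{C}}\to\omega$
is {\em $k$-bounded} if no $k+1$ copies share a colour, and it is
{\em $k$-delta} if no $k+1$ copies forming a $\delta$-system share a
colour.

\begin{defin}
A countably infinite structure $\mathrm{R}$ is {\em delta rainbow Ramsey}
if, whenever $\mathrm{C}$ is finite, $k\geq 1$ and
$\gamma:\binom{\mathrm{R}}{\mathrm{C}}\to\omega$ is $k$-delta, $\gamma$ is
injective on $\binom{\mathrm{R}^\ast}{\mathrm{C}}$ for some
$\mathrm{R}^\ast\in\binom{\mathrm{R}}{\mathrm{R}}$. Asking this only of
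$k$-bounded colourings gives the weaker property of being
{\em rainbow Ramsey}.
\end{defin}

The main theorem of \cite{DLS} says that the structures $\mathbb{U}(n,m)$,
$\mathbb{T}(n,m)$ and $\mathbb{D}(n,m)$, recalled in
Section~\ref{sec:seq}, are delta rainbow Ramsey; see
Theorem~\ref{thm:main}. The proof given there reduces to $k=2$, passes to
a strongly diagonal set of sequences by a theorem of Sauer \cite{S}, and
applies Milliken's theorem \cite{M} to strong similarity classes. We know
of no other published proof. Later methods for partition problems of this
kind use the Carlson--Simpson theorem, as in \cite{H}, or the
Halpern--L\"auchli theorem, as in \cite{TU}.

None of these theorems is used here, and all $k$, $n$ and $m$ are treated
at once. We build a copy of $\mathrm{R}$ in which every element has $k$
substitutes that a given finite colouring cannot tell apart from it; see
Proposition~\ref{prop:twins}. If a colour of $\gamma$ were repeated in
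this copy, the substitutes would produce a $\delta$-system of $k+1$ copies
with that colour. The elements are finite sequences, assembled one piece
at a time. Ramsey's theorem makes the pieces added in one step look alike,
and an idempotent ultrafilter makes many similar steps look like one.

Several ingredients are borrowed. The encoding by passing numbers is the
one used in \cite{S}. The last step, in which one records whether two
copies have the same colour and then moves a single element, comes from
\cite{DLS} and is in the spirit of \cite{ER}. Recursion along an
idempotent ultrafilter is the method of Galvin and Glazer, see \cite{HS},
and idempotents were applied to words in \cite{FK} and \cite{BBH}.
Lemma~\ref{lem:finite} resembles the usual proof of the induced Ramsey
theorem for bipartite graphs, and our count of changes of shape plays the
part of the bounds on envelopes in, for example, \cite{H}. What appears to
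be new is the semigroup of blocks together with the idempotent of
Lemma~\ref{lem:idem}, which takes the place of the tree theorem.

\section{Binary structures encoded by sequences}\label{sec:seq}

Fix $m\leq n$ in $\omega$. The class $\mathscr{S}(n,m)$ of {\em simple}
structures consists of the structures with irreflexive binary relations
$E_0,\dots,E_{n-1}$, the first $m$ symmetric and the others asymmetric, in
which each two-element set carries exactly one of the relations. For $n=0$
it is the class of sets with no relations.

An ordered pair of distinct elements can be related in $d$ ways, where
$d=m+2(n-m)$ if $n\geq 1$ and $d=1$ if $n=0$. Number these ways
$0,\dots,d-1$, and let $\tau(x,y)$ be the number belonging to $(x,y)$. To
define a member of $\mathscr{S}(n,m)$ on a given set, we may prescribe
$\tau$ freely on one ordering of each two-element subset.

Call a countable member of $\mathscr{S}(n,m)$ {\em universal} if every
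countable member embeds into it. The three structures considered in
\cite{DLS} are universal:
\begin{enumerate}
\item $\mathbb{U}(n,m)$ is the Fra\"{\i}ss\'e limit of the finite members
of $\mathscr{S}(n,m)$, so any countable member embeds into it, one element
at a time. The Rado graph is $\mathbb{U}(2,2)$.
\item For $d\geq 2$, the elements of $\mathbb{T}(n,m)$ are the finite
sequences with entries less than $d$. If $x$ is shorter than $y$, then
$\tau(x,y)$ is the {\em passing number} of $y$ at $x$, the entry of $y$
which follows its first $|x|$ entries. A structure on $\{1,2,\dots\}$
embeds by $a\mapsto\langle\tau(1,a),\dots,\tau(a-1,a)\rangle$.
\item $\mathbb{D}(n,m)$ is the substructure of $\mathbb{T}(n,m)$ on the
image of a strong diagonalization. By definition such a map preserves
passing numbers and strict inequalities between lengths. Its composition
with the embedding in (2) is therefore an embedding.
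\end{enumerate}
Universality is the only property of these structures that we use.

Let $W$ be the set of non-empty finite sequences
$w=\langle w(1),\dots,w(|w|)\rangle$ with entries in $\omega$. Fix a
structure $\mathrm{W}\in\mathscr{S}(n,m)$ on $W$ in which
\begin{equation}\label{eq:W}
\tau(v,w)=w(|v|)\qquad\text{whenever $|v|<|w|$ and $w(|v|)<d$,}
\end{equation}
the other pairs being related arbitrarily.

The {\em label} of $w$ is $\lambda(w)=\min\{w(|w|),d\}$. We call $w$
{\em open} if $\lambda(w)<d$ and {\em closed} if $\lambda(w)=d$. Put
\[
vw=\begin{cases}
\text{the concatenation of $v$ and $w$} & \text{if $v$ is open,}\\
v & \text{if $v$ is closed.}
\end{cases}
\]
However a product is bracketed, it is the concatenation of its factors,
stopped after the first closed factor if there is one. So $W$ is a
semigroup, and so is each power $W^s$ under the coordinatewise product.

\begin{defin}\label{def:block}
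A {\em block} is a function $b:W\to W$ for which there are numbers
$1\leq h\leq l$, its {\em parameters}, such that:
\begin{enumerate}
\item[(a)] if $u$ is open, then $b(u)$ is an open sequence of length $l$
whose $h$-th entry is $\lambda(u)$;
\item[(b)] $b$ maps the closed sequences injectively to closed sequences
of length $h$.
\end{enumerate}
\end{defin}

If $b$ and $b'$ are blocks with parameters $(h,l)$ and $(h',l')$, then
their pointwise product $u\mapsto b(u)b'(u)$ is a block with parameters
$(h,l+l')$. Hence the blocks form a semigroup $\Bl$. For
$\bar u=(u_1,\dots,u_s)\in W^s$ write $b(\bar u)=(b(u_1),\dots,b(u_s))$.
The map $b\mapsto b(\bar u)$ is a homomorphism from $\Bl$ to $W^s$.

The {\em order type} of a tuple in a linear order records which of $<$,
$=$, $>$ holds between each two of its coordinates. We order $W$
lexicographically, with each sequence preceding its proper extensions.

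\begin{defin}
The {\em shape} of $\bar u\in W^s$ is its order type if all $u_i$ are
open. If some $u_i$ is closed, the shape is the order type together with
the list $(\lambda(u_1),\dots,\lambda(u_s))$.
\end{defin}

For each $s$ there are only finitely many shapes.

\section{Ramsey and Ellis}

Fix $s\geq 1$. We use the finite Ramsey theorem \cite{R} in the following
form. {\em Given $c$ and $M$, there is an $N\geq 1$ such that for every
$c$-colouring of $\{0,\dots,N-1\}^s$ there is an $M$-element set $H$ for
which the colour of a tuple in $H^s$ depends only on its order type.} To
obtain this from the usual form, colour each set of size at most $s$ by
the list of colours of the tuples having that set as their range.

\begin{lem}\label{lem:finite}
Let $\chi$ be a finite colouring of $W^s$ and let $J\subseteq W$ be
finite. There is a block $b$ such that, for $\bar u\in J^s$, the colour
$\chi(b(\bar u))$ depends only on the shape of $\bar u$.
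\end{lem}

\begin{proof}
Let $\chi$ have $c$ colours. Let Ramsey's theorem supply $N$ for
$c^{(d+1)^s}$ colours and $M=|J|$, and then $L$ for $c$ colours and
$M=Nd$.

Take the matrix with $L$ rows and $l=d^L$ columns whose columns are all
the elements of $\{0,\dots,d-1\}^L$. Its rows are open sequences. By the
choice of $L$ we can select rows $w_0,\dots,w_{Nd-1}$ so that
\begin{equation}\label{eq:first}
\chi(w_{i_1},\dots,w_{i_s})\text{ depends only on the order type of }
(i_1,\dots,i_s).
\end{equation}
Since all columns occur, there is an $h\leq l$ with $w_i(h)=i\bmod d$ for
all $i<Nd$. For $x<N$ and $\alpha\leq d$ put
\[
z(x,\alpha)=\begin{cases}
w_{xd+\alpha} & \text{if $\alpha<d$,}\\
\langle 0,\dots,0,d+x\rangle,\text{ of length $h$,} & \text{if $\alpha=d$.}
\end{cases}
\]
Colour $(x_1,\dots,x_s)\in\{0,\dots,N-1\}^s$ by the function
\begin{equation}\label{eq:second}
(\alpha_1,\dots,\alpha_s)\longmapsto
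\chi\bigl(z(x_1,\alpha_1),\dots,z(x_s,\alpha_s)\bigr).
\end{equation}
By the choice of $N$ there is a strictly increasing
$\xi:J\to\{0,\dots,N-1\}$ such that, for tuples from the range of $\xi$,
this function depends only on the order type.

For $u\in J$ let $b(u)=z(\xi(u),\lambda(u))$. Extend $b$ to a block by
sending each remaining open $u$ to $w_{\lambda(u)}$, and the remaining
closed sequences injectively to unused closed sequences of length $h$.

Let $\bar u,\bar u'\in J^s$ have the same shape. If they have a closed
coordinate, then they have the same order type and the same labels, so
$\chi(b(\bar u))=\chi(b(\bar u'))$ by \eqref{eq:second} and the choice of
$\xi$. Otherwise the same equality follows from \eqref{eq:first}, because
$u\mapsto\xi(u)d+\lambda(u)$ is strictly increasing on the open members of
$J$.
\end{proof}

We need the following standard facts; see \cite[Theorem 2.5 and
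Chapter 4]{HS}. For a semigroup $G$, the compact Hausdorff space $\beta G$
of ultrafilters on $G$ is a semigroup under
\[
A\in pq\iff\{x:\{y:xy\in A\}\in q\}\in p.
\]
The principal ultrafilters form a subsemigroup, which we identify with
$G$. By taking images of ultrafilters, a homomorphism $G\to G'$ extends to
a continuous homomorphism $\beta G\to\beta G'$. Finally, the
Ellis--Numakura lemma says that every non-empty closed subsemigroup of
$\beta G$ contains an {\em idempotent}, that is, an element $p$ with
$pp=p$.

For $p\in\beta\Bl$ and $\bar u\in W^s$, let $p(\bar u)\in\beta(W^s)$ be
the image of $p$ under $b\mapsto b(\bar u)$.

\begin{lem}\label{lem:idem}
There is a $p\in\beta\Bl$ such that, for $\bar u\in W^s$, the ultrafilter
$p(\bar u)$ is idempotent and depends only on the shape of $\bar u$.
\end{lem}

\begin{proof}
Let $K$ be the set of $p\in\beta\Bl$ with $p(\bar u)=p(\bar u')$ whenever
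$\bar u$ and $\bar u'$ have the same shape. An ultrafilter belongs to $K$
if it contains
\[
\{b\in\Bl: b(\bar u)\in A\iff b(\bar u')\in A\}
\]
for all such $\bar u,\bar u'$ and all $A\subseteq W^s$. Any finitely many
of these sets have a common element: apply Lemma~\ref{lem:finite} with $J$
containing the coordinates of the tuples involved, and with $\chi$
recording membership in each of the sets $A$ involved. Hence
$K\neq\emptyset$.

The maps $p\mapsto p(\bar u)$ are continuous homomorphisms, so $K$ is a
closed subsemigroup. Any idempotent $p\in K$ is as required.
\end{proof}

A finite colouring $\chi$ of $W^s$ extends to $\beta(W^s)$: let $\chi(q)$
be the colour whose class belongs to $q$. Let $\bar x,\bar u\in W^s$ and
$q\in\beta(W^s)$. By the definition of the product, a set $A$ belongs to
$\bar x\,p(\bar u)\,q$ if and only if
$\{b: A\in\bar x\,b(\bar u)\,q\}\in p$. Taking for $A$ a colour class
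gives
\begin{equation}\label{eq:step}
\bigl\{b\in\Bl:\chi(\bar x\,b(\bar u)\,q)=\chi(\bar x\,p(\bar u)\,q)\bigr\}
\in p.
\end{equation}
The same holds with either or both of the factors $\bar x$ and $q$
omitted.

\section{Universal simple structures are rainbow Ramsey}

We first construct a copy whose elements have substitutes.

\begin{prop}\label{prop:twins}
Let $\mathrm{A}\in\mathscr{S}(n,m)$ be a structure on $\{1,2,\dots\}$, let
$k,s\geq 1$, and let $\chi$ be a finite colouring of $W^s$. There are
pairwise distinct $v_{a,j}\in W$, for $a\geq 1$ and $0\leq j\leq k$, such
that:
\begin{enumerate}
\item[(i)] $a\mapsto v_{a,0}$ is an embedding of $\mathrm{A}$ into
$\mathrm{W}$;
\item[(ii)] if $a\notin\{a_2,\dots,a_s\}$, then
$\chi(v_{a,j},v_{a_2,0},\dots,v_{a_s,0})$ does not depend on $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $p$ from Lemma~\ref{lem:idem}. For $a\geq 1$ and $0\leq j\leq k$,
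call the infinite sequence
\[
t_{a,j}=\langle\tau(1,a),\dots,\tau(a-1,a),\ d+j,\ 0,0,\dots\rangle
\]
a {\em code}, where $\tau$ is computed in $\mathrm{A}$. For $i\geq 1$ let
$t\res i\in W$ be the initial segment of the code $t$ of length $i$. Thus
$t_{a,j}\res i$ is closed exactly when $i=a$. Below, $\bar t$ ranges over
the $s$-tuples of codes, and $\bar t\res i\in W^s$ is formed
coordinatewise.

We claim that the set
\[
P=\bigl\{p(\bar t\res i)\,p(\bar t\res(i+1))\cdots p(\bar t\res e):
\bar t\text{ an $s$-tuple of codes},\ 1\leq i\leq e\bigr\}
\]
is finite. Fix $\bar t$ and let $i$ increase. A strict inequality between
two coordinates of $\bar t\res i$ persists. So the order type changes only
when the number of distinct coordinates grows, which happens at most $s-1$
times. At most $s$ of the tuples $\bar t\res i$ have a closed coordinate,
and they cause at most $2s$ further changes of shape. The positive
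integers thus split into at most $3s$ intervals on which the shape of
$\bar t\res i$ is constant. Within one interval the factors
$p(\bar t\res i)$ are all the same idempotent, and so collapse to a single
factor. Every member of $P$ is therefore a product of at most $3s$ factors
from the finite set $\{p(\bar u):\bar u\in W^s\}$. This proves the claim.

Next we choose blocks $b_1,b_2,\dots$ recursively. Given
$b_1,\dots,b_{i-1}$, choose $b_i$ so that
\[
\chi\bigl(\bar x\,b_i(\bar t\res i)\,q\bigr)
=\chi\bigl(\bar x\,p(\bar t\res i)\,q\bigr),
\qquad\text{where }\bar x=b_1(\bar t\res 1)\cdots b_{i-1}(\bar t\res(i-1)),
\]
for all $\bar t$ and all $q\in P$, and also with $q$ omitted. For $i=1$
the factor $\bar x$ is absent. Codes have entries at most $d+k$, so
$\bar t\res i$ takes only finitely many values, and it determines
$\bar x$. As $P$ is finite, we have imposed finitely many conditions on
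$b_i$. By \eqref{eq:step} each of them defines a set in $p$, so $b_i$
exists.

These conditions allow us to replace $p$ by $b_1,b_2,\dots,b_e$ in turn,
from left to right, without changing the colour. That is, for all $\bar t$
and all $e\geq 1$,
\begin{equation}\label{eq:key}
\chi\bigl(p(\bar t\res 1)\cdots p(\bar t\res e)\bigr)
=\chi\bigl(b_1(\bar t\res 1)\cdots b_e(\bar t\res e)\bigr).
\end{equation}
Now define
\[
v_{a,j}=b_1(t_{a,j}\res 1)\cdots b_e(t_{a,j}\res e)
\qquad\text{for any }e\geq a.
\]
The first $a-1$ factors are open and the next one is closed. Hence
$v_{a,j}$ is the concatenation of the first $a$ factors, whatever $e$ is.

Let $(h_i,l_i)$ be the parameters of $b_i$. Then
$|v_{a,j}|=l_1+\dots+l_{a-1}+h_a$. If $a<a'$, then $v_{a',j'}$ is longer
than $v_{a,j}$, and its entry in position $|v_{a,j}|$ is the $h_a$-th
entry of $b_a(t_{a',j'}\res a)$. By Definition~\ref{def:block}(a) this
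entry is $\lambda(t_{a',j'}\res a)=\tau(a,a')$. So (i) follows from
\eqref{eq:W}. For $j\neq j'$ the sequences $v_{a,j}$ and $v_{a,j'}$ have
the same first $a-1$ factors and, by Definition~\ref{def:block}(b),
different $a$-th factors. Thus all the $v_{a,j}$ are distinct.

For (ii) let $\bar t=(t_{a,j},t_{a_2,0},\dots,t_{a_s,0})$. The number $j$
affects only the $a$-th entry of the first code. This entry is at least
$d$, while the $a$-th entries of the other codes are less than $d$. So for
every $i$ the order type and the labels of $\bar t\res i$ are independent
of $j$, and hence so is $p(\bar t\res i)$. The left side of \eqref{eq:key}
is then independent of $j$. For $e\geq\max\{a,a_2,\dots,a_s\}$ the right
side is $\chi(v_{a,j},v_{a_2,0},\dots,v_{a_s,0})$.
\end{proof}

The theorem of Dobrinen, Laflamme and Sauer follows at once.

\begin{thm}\label{thm:main}
For all $m\leq n$ in $\omega$, every universal
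$\mathrm{R}\in\mathscr{S}(n,m)$ is delta rainbow Ramsey, and hence rainbow
Ramsey. In particular this holds for $\mathbb{U}(n,m)$ and, when
$m+2(n-m)\geq 2$, for $\mathbb{T}(n,m)$ and $\mathbb{D}(n,m)$.
\end{thm}

\begin{proof}
Let $\gamma:\binom{\mathrm{R}}{\mathrm{C}}\to\omega$ be $k$-delta, where
$\mathrm{C}$ has $r$ elements. We may assume that $r\geq 1$ and, by
universality, that $\mathrm{W}$ is an induced substructure of
$\mathrm{R}$. Define $\chi$ on $W^{2r}$ by letting
$\chi(x_1,\dots,x_r,y_1,\dots,y_r)$ be $1$ if $\{x_1,\dots,x_r\}$ and
$\{y_1,\dots,y_r\}$ induce copies of $\mathrm{C}$ with the same
$\gamma$-colour, and $0$ otherwise. Apply Proposition~\ref{prop:twins}
with $s=2r$ and $\mathrm{A}\cong\mathrm{R}$. By (i), the elements
$v_{a,0}$ induce a copy $\mathrm{R}^\ast$ of $\mathrm{R}$.

Suppose that $X=\{x_1,\dots,x_r\}$ and $Y=\{y_1,\dots,y_r\}$ are different
copies of $\mathrm{C}$ in $\mathrm{R}^\ast$ with $\gamma(X)=\gamma(Y)$.
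Choose the numbering so that $x_1\notin Y$, and let $x_1=v_{a,0}$. By
(ii),
\[
\chi(v_{a,j},x_2,\dots,x_r,y_1,\dots,y_r)=1\qquad\text{for }0\leq j\leq k.
\]
So the $k+1$ different sets $\{v_{a,j},x_2,\dots,x_r\}$ are copies of
$\mathrm{C}$ of colour $\gamma(Y)$. They form a $\delta$-system, which is
impossible since $\gamma$ is $k$-delta.
\end{proof}

As in \cite{DLS}, compactness gives a finite form.

\begin{cor}
For finite $\mathrm{B},\mathrm{C}\in\mathscr{S}(n,m)$ and $k\geq 1$ there
is a finite $\mathrm{A}\in\mathscr{S}(n,m)$ such that every $k$-delta
colouring of $\binom{\mathrm{A}}{\mathrm{C}}$ is injective on
$\binom{\mathrm{B}^\ast}{\mathrm{C}}$ for some
$\mathrm{B}^\ast\in\binom{\mathrm{A}}{\mathrm{B}}$.
\end{cor}

\begin{proof}
Write $\mathbb{U}(n,m)$ as an increasing union of finite structures, and
suppose that each of them has a $k$-delta colouring with no such
$\mathrm{B}^\ast$. Regarded as equivalence relations, these colourings
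form an infinite, finitely branching tree under restriction. By K\"onig's
lemma $\mathbb{U}(n,m)$ has a $k$-delta colouring with no such
$\mathrm{B}^\ast$. This contradicts Theorem~\ref{thm:main}, as every copy
of $\mathbb{U}(n,m)$ contains a copy of $\mathrm{B}$.
\end{proof}

\section{Conclusion}

The argument also reproves Sauer's theorem \cite{S} that the Rado graph
has finite big Ramsey degrees. Indeed, by \eqref{eq:key} the colouring
$\chi$ takes at most $|P|$ values on the $s$-tuples of the copy we built,
and our bound on $|P|$ depends only on $s$ and $d$. It does not give the
exact degrees.

In \cite{DLS} it is asked whether the homogeneous triangle-free graph is
rainbow Ramsey, and how strong Theorem~\ref{thm:main} is in the sense of
reverse mathematics. Our proof settles neither question, since
$\mathrm{W}$ omits no finite structure and the construction uses
ultrafilters. It does suggest the following.

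\begin{questions}
\leavevmode
\begin{enumerate}
\item Can blocks and shapes be modified so that Lemma~\ref{lem:idem} and
Proposition~\ref{prop:twins} apply to triangle-free graphs?
\item Does Proposition~\ref{prop:twins} have an equally short proof from
Ramsey's theorem which avoids ultrafilters?
\end{enumerate}
\end{questions}

\begin{thebibliography}{99}

\bibitem{BBH} V. Bergelson, A. Blass and N. Hindman, \emph{Partition
theorems for spaces of variable words}, Proc. London Math. Soc. (3)
\textbf{68} (1994), 449--476.

\bibitem{CM} B. F. Csima and J. R. Mileti, \emph{The strength of the
rainbow Ramsey theorem}, J. Symbolic Logic \textbf{74} (2009), 1310--1324.

\bibitem{DLS} N. Dobrinen, C. Laflamme and N. Sauer, \emph{Rainbow Ramsey
simple structures}, Discrete Math. \textbf{339} (2016), 2848--2855;
arXiv:1411.6678.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A combinatorial theorem},
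J. London Math. Soc. \textbf{25} (1950), 249--255.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{Idempotents in
compact semigroups and Ramsey theory}, Israel J. Math. \textbf{68} (1989),
257--270.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the
Stone--\v{C}ech compactification}, second edition, de Gruyter, Berlin,
2012.

\bibitem{H} J. Hubi\v{c}ka, \emph{Big Ramsey degrees using parameter
spaces}, Adv. Math. \textbf{478} (2025); arXiv:2009.00967.

\bibitem{M} K. R. Milliken, \emph{A Ramsey theorem for trees}, J. Combin.
Theory Ser. A \textbf{26} (1979), 215--237.

\bibitem{R} F. P. Ramsey, \emph{On a problem of formal logic}, Proc.
London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{S} N. Sauer, \emph{Coloring subgraphs of the Rado graph},
Combinatorica \textbf{26} (2006), 231--253.

\bibitem{TU} S. Todor\v{c}evi\'c and S. Unger, \emph{Ramsey theory for
trees without amalgamation}, preprint, 2026; arXiv:2612.00253.

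\end{thebibliography}

\end{document}
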